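\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{BigThm}{Theorem}
\renewcommand{\theBigThm}{\Alph{BigThm}}

\newcommand{\kk}{{\bm{k}}}
\newcommand{\co}{\mathcal O}
\newcommand{\LL}{\mathbb L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_{\mathfrak p}^{\mathrm{alg}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
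\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\norm}{N}

\begin{document}

\title[The height formula for Kudla-Rapoport divisors]{A short proof of the height formula for Kudla-Rapoport divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G35, 14G40, 11G18, 11F27}

\begin{abstract}
Bruinier, Howard, and Yang showed that, on a unitary Shimura variety of signature $(n-1,1)$, the height of a CM cycle with respect to an arithmetic theta lift is the central derivative of a Rankin-Selberg $L$-function. We give a short proof of their theorem in its full generality.

Near the CM cycle, each branch of a Kudla-Rapoport divisor is cut out by one period, given by the same formula at all primes. This determines both the proper and the improper intersections. Averaging over a genus then reduces the theorem to the Fourier expansion of a single scalar valued Eisenstein series.
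\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\kk=\Q(\sqrt{-D})\subset\C$ has odd discriminant $-D$. Its ring of integers, different, and quadratic character are $\co_\kk$, $\fd$, and $\chi$.

\subsection{Motivation: Gross-Zagier formulas in higher dimension}

The formula of Gross and Zagier \cite{GZ} computes heights of Heegner points from the convolution of a weight $2$ cusp form with a weight $1$ theta series. Bruinier, Howard, and Yang \cite{BHY} found an analogue in weights $n$ and $n-1$, for every $n\ge2$. Their proof is long for two reasons: the cycles meet improperly, and the primes dividing $D$ need separate treatment at nearly every step. The purpose of this paper is to remove most of that work.

\subsection{Statement of the main result}

Let $\LL_0$ be an incoherent self-dual hermitian module of signature $(1,0)$, let $\Lambda$ be a positive definite self-dual hermitian $\co_\kk$-lattice of rank $n-1$, and put $\LL=\LL_0\oplus\Lambda$. These data determine a regular integral model $\cM=\cM_\LL$ of a unitary Shimura variety and a CM cycle $\cY=\cY_{(\LL_0,\Lambda)}\to\cM$. A harmonic Maass form $f\in H_{2-n}(\omega_\LL)^\Delta$ determines an arithmetic divisor class $\widehat\Theta_\LL(f)$ and a weight $n$ cusp form $\xi(f)$. All of these objects are described in Section \ref{s:defs}.

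\begin{BigThm}[Bruinier-Howard-Yang]\label{main}
For all $n\ge2$ and all $f\in H_{2-n}(\omega_\LL)^\Delta$,
\[
[\widehat\Theta_\LL(f):\cY]=-\deg_\C\cY\cdot L'(\xi(f),\theta_\Lambda,0).
\]
\end{BigThm}

As in \cite{BHY}, we twist each divisor by a power of the cotautological bundle, find a section over $\cY$, and add up its local contributions. Three changes make this short.

\emph{One lifting criterion.} Near $\cY$, a point of a Kudla-Rapoport divisor $\cZ(m,\fr)$ deforms exactly when its period vanishes (Proposition \ref{prop:lift}). The criterion does not involve $\fr$ or the residue characteristic. It gives the improper intersections by Nakayama's lemma, and the proper ones by two inequalities. It replaces the canonical lifting theorem, Gross's calculation \cite{Gr} together with its supplement at primes dividing $\fr$, and the adjunction theorem of \cite{BHY}.

\emph{Averages in place of point counts.} We never count the points of $\cY$ or their automorphisms. Twisting by ideals of norm one permutes each fiber of $\cY$, and this computes the averages we need at all places, including $\infty$ (Lemma \ref{lem:average}).

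\emph{One scalar Eisenstein series.} Because $f$ is $\Delta$-invariant, only the sum of the components of the incoherent Eisenstein series matters. Its Euler factors match the averages directly (Proposition \ref{prop:eis}). This replaces Schofer's vector valued formulas \cite{Scho}, the coherent Eisenstein series, the Siegel-Weil formula, and the five-case comparison of \cite[\S7.2]{BHY}.

From \cite{BHY} we take only the definitions of the objects in Theorem \ref{main}, with the foundational facts listed in Section \ref{s:defs} that make them meaningful. In particular we neither use nor reprove the extension of $\widehat\Theta_\LL(f)$ to the toroidal compactification: $\cY$ misses the boundary, so the pairing is computed on $\cM$. The other inputs are classical. They are Grothendieck-Messing theory and crystalline functoriality, Deuring's theory of supersingular curves, genus theory and the class number formula, one archimedean integral, and the Chowla-Selberg formula.

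\subsection{Relation to earlier work}

The twisted section and formula (\ref{period}) come from \cite[\S7.3]{BHY}, where that formula is used at primes dividing $\fr$. A version of Lemma \ref{lem:divisible} is proved there using the local analysis of \cite{Ho1}. Our proof uses instead the exceptional projective spaces of Kr\"amer's model \cite{Kr}, \cite[Appendix A]{Ho2}; that the ramified fibers of $\cY$ lie on them is noted in \cite[\S2.2]{BHKRY}. The idea of working on the first order neighborhood of the divisor, rather than of the cycle, is taken from Howard \cite{Ho2}. Lifting lengths have been computed by crystalline methods before, for example in \cite{GL}.

The identity between these lengths and Eisenstein coefficients originates with Kudla, Rapoport, and Yang \cite{KRY}. Averages over a torus at every place are used in \cite{YZZ} and by Sankaran \cite{Sa}, in combination with the Siegel-Weil formula. The Stokes argument of Section \ref{ss:cm value} is due to Kudla \cite{Ku}, Schofer \cite{Scho}, and Bruinier and Yang \cite{BY}, and the analysis of singularities there is Borcherds's \cite[Theorem 6.2]{Bo}.

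The orthogonal analogue of Theorem \ref{main} is proved in \cite{AGHM}, using the results of Gross and Schofer and specialization to the normal bundle. The theorem is refined in \cite{ES} and applied in \cite{BHKRY}. Guo \cite{Guo} proves a related identity over totally real fields other than $\Q$. We know of no proof of Theorem \ref{main} itself that is independent of \cite{BHY}.

\subsection{Notation and terminology}

Put $\delta=\sqrt{-D}$ and $\Pi=(1+\delta)/2$. Let $h_\kk$ be the class number, $w_\kk=|\co_\kk^\times|$, and $o(D)$ the number of prime factors of $D$. Let $\rho(N)$ count the integral ideals of norm $N$. For a hermitian module $L$ we write $Q(x)=\langle x,x\rangle$ and $L'=\fd^{-1}L$. The place $\infty$ counts as nonsplit.

As usual $\tau=u+iv$, $e(z)=e^{2\pi iz}$, and $q=e(\tau)$. Euler's constant is $\gamma$, and $\Gamma(0,t)=\int_1^\infty e^{-tv}\,dv/v$. Finally, $\mathscr F_T$ is the part $v\le T$ of the standard fundamental domain $\mathscr F$ of $\SL_2(\Z)$.

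\section{Divisors on unitary Shimura varieties}\label{s:defs}

This section recalls the definitions from \cite{BHY} that enter into Theorem \ref{main}.

\subsection{Hermitian modules and modular forms}

The module $\LL_0$ consists of a self-dual hermitian $\widehat\co_\kk$-module $\LL_{0,f}=\prod_p\LL_{0,p}$ of rank one and a positive definite hermitian line $\LL_{0,\infty}$. For $m\in\Q^\times$ and $p\le\infty$, set $\epsilon_p(m)=1$ if $\LL_{0,p}\otimes\Q$ represents $m$, and $\epsilon_p(m)=-1$ otherwise. Incoherence means that
\[
\Diff(m)=\{p\le\infty:\epsilon_p(m)=-1\}
\]
has odd cardinality.

Let $S_\LL$ be the space of functions on the finite quadratic module
\[
\LL_f'/\LL_f=\LL_{0,f}'/\LL_{0,f}\oplus\Lambda'/\Lambda,
\]
and let $\Delta$ be the orthogonal group of this module. Write $\{\cdot,\cdot\}$ for the pairing of $S_\LL$ with its dual, and $\mathfrak e_\mu\in S_\LL^\vee$ for evaluation at $\mu$. The Weil representation $\omega_\LL$ on $S_\LL$ is normalized so that theta series transform by its dual. The same notation applies to $\LL_0$ and $\Lambda$. Thus $\theta_\Lambda=\sum_{\nu\in\Lambda'}q^{Q(\nu)}\mathfrak e_\nu$ has weight $n-1$ and type $\omega_\Lambda^\vee$.

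Fix a $\Delta$-invariant harmonic Maass form $f$ of weight $2-n$ and type $\omega_\LL$, with components $f_\mu$. For some $\varepsilon>0$ it satisfies
\begin{equation}\label{principal}
f_\mu(\tau)=\sum_{m\ge0}c^+(-m,\mu)q^{-m}+O(e^{-\varepsilon v}).
\end{equation}
The sum is finite and involves only $m\equiv Q(\mu)\bmod\Z$. The function $g=\xi(f)=2iv^{2-n}\overline{\partial f/\partial\overline\tau}$ is a cusp form of weight $n$. If $a(m,\mu)$ are its coefficients, then for $\operatorname{Re}(s)\gg0$
\[
L(g,\theta_\Lambda,s)=\Gamma\big(\tfrac s2+n-1\big)\sum_{0\ne\nu\in\Lambda'}\frac{\overline{a(Q(\nu),\nu)}}{(4\pi Q(\nu))^{\frac s2+n-1}}.
\]

For $\fr\mid\fd$, let $\varphi_{m,\fr}$ be the characteristic function of the set of $\mu\in\fr^{-1}\LL_f/\LL_f$ with $Q(\mu)\equiv m$. By Witt's theorem the nonzero $\varphi_{m,\fr}$ form a basis of $S_\LL^\Delta$, so we may write
\begin{equation}\label{alpha}
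c^+(-m,\mu)=\sum_{\fr\mid\fd}\alpha_{m,\fr}\,\varphi_{m,\fr}(\mu)\qquad(m>0).
\end{equation}

\subsection{The stack $\cM$ and its divisors}

Let $\cM_{(r,0)}$ classify principally polarized abelian schemes of dimension $r$ over $\co_\kk$-schemes, with a compatible action of $\co_\kk$ that induces the structure map on the Lie algebra. Using the conjugate of the structure map defines $\cM_{(0,r)}$. Both stacks are proper and \'etale over $\co_\kk$ \cite[Proposition 2.1.2]{Ho1}.

The stack $\cM_{(n-1,1)}$ classifies polarized $A$ of dimension $n$ with $\co_\kk$-action as before, together with a local direct summand $\mathcal F\subset\Lie(A)$ of rank $n-1$. Now $\co_\kk$ acts on $\mathcal F$ by the structure map, and on
\[
\cN=\Lie(A)/\mathcal F
\]
by its conjugate. This stack is regular and flat of relative dimension $n-1$ \cite{Pa,Kr}. The stack $\cM$ is the open and closed part of $\cM_{(1,0)}\times\cM_{(n-1,1)}$ indexed by $\LL$, and $(A_0,A)$ denotes its universal pair.

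For $m>0$ and $\fr\mid\fd$, the stack $\cZ(m,\fr)\to\cM$ classifies those $\lambda\in\fr^{-1}\Hom_{\co_\kk}(A_0,A)$ with $Q(\lambda)=m$ for which
\begin{equation}\label{lie condition}
\delta\lambda:\Lie(A_0)\to\cN\quad\text{is zero}.
\end{equation}
Here $Q$ is the positive definite form given by the polarizations. This stack is finite and unramified over $\cM$. \'Etale locally it is a disjoint union of Cartier divisors, whose sum is again denoted $\cZ(m,\fr)$. Put $\cZ(f)=\sum\alpha_{m,\fr}\cZ(m,\fr)$.

Write $H(X)$ for the first de Rham homology of an abelian scheme $X$, and $\Fil(X)$ for the kernel of $H(X)\to\Lie(X)$. The cotautological bundle is $\cT=\Hom(\Fil(A_0),\cN)$.

\subsection{Green functions and metrics}

On a component of $\cM(\C)$, the lattice $L=\Hom_{\co_\kk}(H_1(A_0,\Z),H_1(A,\Z))$ has signature $(n-1,1)$ and completion $\LL_f$. The component is uniformized by the space $\mathcal D$ of negative lines $z\subset L_\R$. Let $\lambda_z$ be the projection of $\lambda\in L_\R$ to $z$, and let $\mathcal D(\lambda)$ be the locus $\lambda_z=0$. The pullback of $\cZ(m,\fr)$ to $\mathcal D$ is the sum of the $\mathcal D(\lambda)$ over $\lambda\in\fr^{-1}L$ of norm $m$.

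A nonzero $\lambda$ defines a horizontal map $H(A_0)\to H(A)$ over $\mathcal D$. Restricting it to $\Fil(A_0)$ and projecting to $\cN$ gives a holomorphic section $\per_\infty(\lambda)$ of $\cT$ with divisor $\mathcal D(\lambda)$. The identification of $\cT_z$ with $z$ in \cite[\S6.2]{BHY} takes this section to $\lambda_z$, so the metric defining $\widehat\cT$ is
\begin{equation}\label{metric}
\|\per_\infty(\lambda)\|_z^2=4\pi e^\gamma|Q(\lambda_z)|.
\end{equation}
The Green function $\Phi(z,f)$ for $\cZ(f)$ is the constant term at $s=0$ of
\[
\lim_{T\to\infty}\int_{\mathscr F_T}\{f,\Theta_L(\tau,z)\}\,\frac{du\,dv}{v^{2+s}},
\qquad
\Theta_L(\tau,z)=v\sum_{\lambda\in L'}e^{-4\pi v|Q(\lambda_z)|}q^{Q(\lambda)}\mathfrak e_\lambda .
\]
On $\cM$, the arithmetic theta lift is
\[
\widehat\Theta_\LL(f)=\big(\cZ(f),\Phi(\cdot,f)\big)+c^+(0,0)\,\widehat\cT.
\]

\subsection{The CM cycle and the height pairing}

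The stack $\cY$ is open and closed in $\cM_{(1,0)}\times\cM_{(0,1)}\times\cM_{(n-1,0)}$. Its geometric points are the triples $(A_0,A_1,B)$ with
\[
\Hom_{\co_\kk}(A_0,B)\cong\Lambda,\qquad
\Hom_{\co_\kk}(T_\ell A_0,T_\ell A_1)\cong\LL_{0,\ell}
\]
for all primes $\ell$ other than the characteristic. It maps to $\cM$ by $A=A_1\times B$ and $\mathcal F=\Lie(B)$, so $\cN=\Lie(A_1)$ on $\cY$. Since $\cY$ is proper and \'etale over $\co_\kk$, all its geometric fibers have the same mass $\sum_y|\Aut(y)|^{-1}$. This mass is $\deg_\C\cY$, and we may assume it is nonzero.

If $\widehat{\mathcal L}$ is a metrized line bundle on $\cM$, and $\bm\sigma$ is a generically nonzero rational section of $\mathcal L|_\cY$, then
\begin{equation}\label{degree}
[\widehat{\mathcal L}:\cY]=\sum_\fp\sum_{y\in\cY(\Fp)}\frac{\ord_y(\bm\sigma)\log\norm(\fp)}{|\Aut(y)|}-\sum_{y\in\cY(\C)}\frac{\log\|\bm\sigma\|_y^2}{|\Aut(y)|}.
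\end{equation}
All points are taken over $\co_\kk$. A Green function $\Phi$ for a divisor $\cZ$ metrizes $\co(\cZ)$ by $-\log\|\bm1\|^2=\Phi$, where $\bm1$ is the canonical section. The pairing is extended to complex coefficients by linearity.

\section{Complex multiplication cycles}

In this section we attach a rank one lattice to each geometric point of $\cY$, average its representation numbers, and recognize the averages in an Eisenstein series.

\subsection{Lattices and their averages}

A \emph{point above $p$} is a point of $\cY(\Fp)$ with $\fp\mid p$, or of $\cY(\C)$ if $p=\infty$. At such a point put
\[
L_y=\begin{cases}
\Hom_{\co_\kk}(A_0,A_1)&\text{if }p<\infty,\\
\Hom_{\co_\kk}(H_1(A_0,\Z),H_1(A_1,\Z))&\text{if }p=\infty.
\end{cases}
\]
In both cases $Q$ is the degree. It is negative definite when $p=\infty$. Let $\norm(L_y)\ge0$ generate the ideal spanned by $Q(L_y)$.

\begin{lemma}\label{lem:lattice}
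If $p$ splits then $L_y=0$. Otherwise $L_y$ has rank one and $L_y\otimes\Z_\ell\cong\LL_{0,\ell}$ for all primes $\ell\ne p$. Moreover $\norm(L_y)=p$ if $p$ is inert, and $\norm(L_y)=1$ if $p$ is ramified or infinite.
\end{lemma}

\begin{proof}
For $p=\infty$, compare Betti homology with Tate modules. If $p$ splits, $A_0[\fp^\infty]$ is connected and $A_1[\fp^\infty]$ is \'etale, so there is no $\co_\kk$-linear isogeny.

For the remaining $p$ both curves are supersingular, and
\[
\Hom(A_0,A_1)\otimes\Z_\ell=\Hom(A_0[\ell^\infty],A_1[\ell^\infty])
\]
for every prime $\ell$. This gives the rank and the completions away from $p$. The two $p$-divisible groups are isomorphic, and their endomorphism ring is the valuation ring of a quaternion division algebra. Hence $L_y\otimes\Z_p$ consists of all vectors of integral norm in $L_y\otimes\Q_p$. So $\ord_p\norm(L_y)$ is $0$ for ramified $p$, and at most $1$ for inert $p$. In the inert case the signatures force every element of $L_y$ to vanish on Lie algebras, so its degree is divisible by $p$.
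\end{proof}

For nonsplit $p\le\infty$, let $\Av_p$ be the mean over the points above $p$, with weights proportional to $|\Aut(y)|^{-1}$. For $0\ne m\in D^{-1}\Z$ put
\[
r_p(m)=\Av_p\big|\{x\in L_y':Q(x)=m\}\big|.
\]

\begin{lemma}\label{lem:average}
We have $r_p(m)=0$ unless $\Diff(m)=\{p\}$. In that case
\[
r_p(m)=\frac{2^{o(D)-1}w_\kk}{h_\kk}\prod_{\ell\ne p,\infty}\rho\big(\ell^{\ord_\ell(Dm)}\big).
\]
\end{lemma}

\begin{proof}
By Hasse's norm theorem and the product formula, $L_y\otimes\Q$ represents $m$ if and only if it does so at every place other than $p$. By Lemma \ref{lem:lattice} this means $\Diff(m)=\{p\}$, which we now assume.

A fractional ideal $\mathfrak a$ of norm one is everywhere locally generated by an element of norm one. Therefore $A_1\mapsto\mathfrak a\otimes_{\co_\kk}A_1$ is an autoequivalence of the groupoid of points above $p$. It replaces $L_y$ by $\mathfrak aL_y$. The ideals of norm one are the quotients $\mathfrak b/\overline{\mathfrak b}$, so by genus theory they fall into $2^{1-o(D)}h_\kk$ ideal classes. Let $\mathfrak a$ run over norm one representatives of these classes.

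A pair $(\mathfrak a,x)$ with $x\in\mathfrak aL_y'$ and $Q(x)=m$ determines an integral ideal $\mathfrak b$ of norm $D|m|/\norm(L_y)$, by $\co_\kk x=\mathfrak b\mathfrak aL_y'$. The vectors of norm $m$ in $L_y\otimes\Q$ form a torsor under the norm one elements of $\kk$, so each such $\mathfrak b$ arises from exactly $w_\kk$ pairs. The number of $\mathfrak b$ is the product in the statement; the factor at $p$ is $1$, because $\ord_p(Dm)$ is odd when $p$ is inert. Now average over $\mathfrak a$, and then over $y$.
\end{proof}

\subsection{The Eisenstein series}

Let $P\subset\SL_2(\Z)$ be the upper triangular subgroup, and define
\[
E(\tau,s)=\sum_{M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in P\backslash\SL_2(\Z)}
\frac{\operatorname{Im}(M\tau)^{s/2}}{c\tau+d}\;\omega_{\LL_0}^\vee(M)^{-1}\mathfrak e_0 .
\]
For $y\in\cY(\C)$, the series $\theta_y(\tau)=v\sum_{x\in L_y'}e(Q(x)\overline\tau)\mathfrak e_x$ has weight $-1$ and the same type $\omega_{\LL_0}^\vee$. A superscript $\flat$ will denote the sum of the components of such a function.

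The function $L^*(s)=D^{s/2}\pi^{-(s+1)/2}\Gamma(\frac{s+1}2)L(s,\chi)$ satisfies $L^*(1-s)=L^*(s)$. Put
\[
\kappa(0)=2\frac{(L^*)'(0)}{L^*(0)},\qquad
\kappa(m)=\sum_{\substack{p<\infty\\ \text{nonsplit}}}r_p(m)\ord_p(pm)\log p\quad(m>0).
\]

\begin{proposition}\label{prop:eis}
The function $E^\flat(\tau,s)$ continues holomorphically to a neighborhood of $\operatorname{Re}(s)\ge0$, with polynomial growth as $v\to\infty$. It vanishes at $s=0$, and its derivative there is
\[
\mathcal E(\tau)=\log v-\sum_{m\ge0}\kappa(m)q^m-\sum_{m<0}r_\infty(m)\,\Gamma(0,4\pi|m|v)\,q^m,
\]
where $m$ runs over $D^{-1}\Z$.
\end{proposition}

\begin{proof}
For $c>0$, letting $\tau\to-d/c$ vertically in the transformation law of $\theta_y$ gives the classical formula
\[
\omega_{\LL_0}^\vee(M)^{-1}\mathfrak e_0=\frac{-i}{c\sqrt D}\sum_{x\in L_y'/cL_y}e(-dQ(x)/c)\,\mathfrak e_x .
\]
Let $\psi_p$ be the standard characters of $\Q_p/\Z_p$, normalized by $\prod_{p<\infty}\psi_p(\beta)=e(\beta)$ for $\beta\in\Q$. Give $\Z_p$ and $\LL_{0,p}$ volume one, and put $G_p(\beta)=\int_{\LL_{0,p}'}\psi_p(-\beta Q(x))\,dx$. Indexing the terms with $c>0$ by $\beta=d/c$, we obtain
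\[
E^\flat(\tau,s)=v^{s/2}-\frac i{\sqrt D}\sum_{\beta\in\Q}\frac{v^{s/2}}{(\tau+\beta)|\tau+\beta|^s}\prod_{p<\infty}\frac{G_p(\beta)}{\max(1,|\beta|_p)^s}.
\]
The product has period $D$ in $\beta$. So for $m\in D^{-1}\Z$ the coefficient of $e(mu)$ in $E^\flat-v^{s/2}$ is $D^{-1/2}\prod_{p\le\infty}W_p$, where
\[
W_\infty=-iv^{s/2}\int_\R\frac{e(-mu)}{\tau|\tau|^s}\,du,\qquad
W_p=\int_{\Q_p}\frac{G_p(\beta)\psi_p(m\beta)}{\max(1,|\beta|_p)^s}\,d\beta .
\]
The first integral is evaluated in \cite[Chapter IV, Proposition 3.3]{GZ}. For $m\ne0$ it is entire in $s$ and decays exponentially in $|m|v$, locally uniformly in $s$. Moreover
\[
e^{2\pi mv}W_\infty=\begin{cases}
-2\pi+O(s)&\text{if }m>0,\\
-\sqrt\pi\,v^{-s/2}\,\Gamma(\frac{s+1}2)/\Gamma(\frac s2+1)&\text{if }m=0,\\
-\pi\,\Gamma(0,4\pi|m|v)\,s+O(s^2)&\text{if }m<0.
\end{cases}
\]

For finite $p$, put $k=\ord_p(Dm)$ and let $\phi_j$ be the characteristic function of $p^{-j}\Z_p$. The function equal to $X^j$ where $\max(1,|\beta|_p)=p^j$ is $(1-X)\sum_{j\ge0}X^j\phi_j$. If $p\nmid D$, the Gauss sum $G_p(\beta)$ equals $(\chi(p)/p)^j$ on that set, and we take $X=\chi(p)p^{-1-s}$. The integral of $\phi_j(\beta)\psi_p(m\beta)$ is $p^j$ for $j\le k$ and $0$ for $j>k$.

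If $p\mid D$, we take $X=p^{-s}$. Here $Q$ pushes $dx$ forward to the measure $(1+\epsilon_p(t))\,dt$ on $p^{-1}\Z_p$. So the integral of $\phi_j(\beta)G_p(\beta)\psi_p(m\beta)$ is the mean of $1+\epsilon_p$ on $m+p^j\Z_p$. This mean is $1$ for $j<k$ and $1+\epsilon_p(m)$ for $j\ge k$. In both cases $W_p=(1-\chi(p)p^{-1-s})P_p(s)$, where
\[
P_p(s)=\begin{cases}
\sum_{j=0}^k\chi(p)^jp^{-js}&\text{if }p\nmid D,\\
1+\epsilon_p(m)p^{-ks}&\text{if }p\mid D.
\end{cases}
\]

For $m=0$ we have $k=\infty$, the second line reads $1$, and $\prod_pP_p(s)=L(s,\chi)$. The constant term of $E^\flat$ is therefore $v^{s/2}-v^{-s/2}L^*(s)/L^*(-s)$. It vanishes at $s=0$, with derivative $\log v-\kappa(0)$. The continuation and growth of $E^\flat$ can now be read off from its Fourier expansion.

Let $m\ne0$, and let $e_p$ be the ramification index of $p$. Since $\epsilon_p(m)=\chi(p)^k$ for $p\nmid D$, we find
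\[
P_p(s)=\begin{cases}
e_p\,\rho(p^k)+O(s)&\text{if }p\notin\Diff(m),\\
\frac12e_p\ord_p(pm)\log p\cdot s+O(s^2)&\text{if }p\in\Diff(m).
\end{cases}
\]
Thus each place in $\Diff(m)$, finite or not, contributes a zero at $s=0$. The $m$-th coefficient vanishes there, and so does its derivative unless $\Diff(m)$ is a single place. In that case, multiplying the local factors and using $\sqrt D\,L(1,\chi)=2\pi h_\kk/w_\kk$ and Lemma \ref{lem:average} gives the stated coefficient.
\end{proof}

\subsection{The CM value formula}\label{ss:cm value}

The module $\LL_{0,f}'/\LL_{0,f}$ is a sum of nondegenerate quadratic lines over the fields $\mathbb F_p$ with $p\mid D$. An element $\mu$ is therefore determined by $Q(\mu)$ up to sign changes, and these belong to $\Delta$. So for $\nu\in\Lambda'$, the component $f_{\mu+\nu}$ depends on $\mu$ only through $Q(\mu)$. For $m\ge0$ define
\[
b(m)=\sum_{\nu\in\Lambda'}c^+(-m-Q(\nu),\mu+\nu),
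\]
using any $\mu$ with $Q(\mu)\equiv m$, and put $b(m)=0$ if there is none. Only finitely many $b(m)$ are nonzero.

At $y\in\cY(\C)$ we have $L=L_y\oplus\Lambda$, and $y$ is the negative line $L_y\otimes\R$.

\begin{proposition}\label{prop:cm value}
For each $y\in\cY(\C)$ the limit
\[
\Phi^\circ(y)=\lim_{z\to y}\Big(\Phi(z,f)+\sum_{0\ne\nu\in\Lambda'}c^+(-Q(\nu),\nu)\log\|\per_\infty(\nu)\|_z^2\Big)
\]
exists, where $z$ avoids the finitely many $\mathcal D(\nu)$ that occur. It satisfies
\[
\Av_\infty\Phi^\circ=-L'(g,\theta_\Lambda,0)-\sum_{m\ge0}b(m)\kappa(m).
\]
\end{proposition}

\begin{proof}
The form $Q(\lambda)+2|Q(\lambda_z)|$ is positive definite and continuous in $z$, and a vector $\lambda\in L'$ has $\lambda_y=0$ exactly when $\lambda\in\Lambda'$. So (\ref{principal}) gives, after shrinking $\varepsilon$,
\[
\int_0^1\{f,\Theta_L(\tau,z)\}\,du=v\sum_{\nu\in\Lambda'}c^+(-Q(\nu),\nu)e^{-4\pi v|Q(\nu_z)|}+O(e^{-\varepsilon v})
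\]
uniformly for $v\ge1$ and $z$ near $y$. The error term and the region $\mathscr F_1$ contribute a continuous function of $z$ to $\Phi(z,f)$. The term $\nu=0$ contributes the constant term of a multiple of $1/s$, which is zero. Every other $\nu$ contributes $c^+(-Q(\nu),\nu)\Gamma(0,4\pi|Q(\nu_z)|)$. As $\Gamma(0,t)+\log(e^\gamma t)\to0$ when $t\to0$, formula (\ref{metric}) shows that $\Phi^\circ(y)$ is the value at $y$ of the continuous function. In other words,
\begin{equation}\label{truncation}
\Phi^\circ(y)=\lim_{T\to\infty}\Big(\int_{\mathscr F_T}\{f,\theta_y\otimes\theta_\Lambda\}\frac{du\,dv}{v^2}-b(0)\log T\Big).
\end{equation}

For each value $a=Q(\mu)\in\Q/\Z$, put $F_a=\sum_{\nu\in\Lambda'}f_{\mu+\nu}\,q^{Q(\nu)}$. For a scalar function $\phi$ of period $D$, let $\phi_a$ be the part of its Fourier series with exponents in $a+\Z$, and put $(F,\phi)=\sum_aF_a\phi_a$. If $G$ has type $\omega_{\LL_0}^\vee$, then $G_\mu$ involves only exponents in $Q(\mu)+\Z$. Hence
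\[
\{f,G\otimes\theta_\Lambda\}=(F,G^\flat).
\]
In particular $(F,E^\flat)$ has weight $2$ for $\SL_2(\Z)$, and therefore so does $(F,\mathcal E)$.

Let $\mathsf L=-2iv^2\partial/\partial\overline\tau$. Since $\mathsf Lf=v^n\overline g$, unfolding the Eisenstein series gives
\[
L(g,\theta_\Lambda,s)=\int_{\mathscr F}\big(\mathsf LF,E^\flat(\tau,s)\big)\frac{du\,dv}{v^2}.
\]
The integrand decays exponentially, so this continues the $L$-function to $s=0$. Applying $\mathsf L$ termwise in Proposition \ref{prop:eis} gives $\mathsf L\mathcal E=\Av_\infty\theta_y^\flat$. Stokes' theorem for the invariant form $(F,\mathcal E)\,d\tau$ now reads
\[
\Av_\infty\int_{\mathscr F_T}(F,\theta_y^\flat)\frac{du\,dv}{v^2}+\int_{\mathscr F_T}(\mathsf LF,\mathcal E)\frac{du\,dv}{v^2}=\int_0^1(F,\mathcal E)(u+iT)\,du .
\]
The second integral tends to $L'(g,\theta_\Lambda,0)$. On the right, the error term of (\ref{principal}) and the terms of $\mathcal E$ with $m<0$ contribute $o(1)$. What remains is $b(0)\log T-\sum_{m\ge0}b(m)\kappa(m)$. Comparison with (\ref{truncation}) finishes the proof.
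\end{proof}

\section{The cotautological bundle}

In this section we show that, near $\cY$, sections of $\cT$ cut out the Kudla-Rapoport divisors. We then compute the degree of $\widehat\cT$ along $\cY$.

\subsection{Periods}

We use Grothendieck-Messing theory in the following form; see \cite[\S2.1.6]{Lan} and \cite{Me}. Let $S\subset\widetilde S$ be defined by an ideal of square zero, and let $X,X'$ be abelian schemes over $\widetilde S$. A homomorphism $x:X_S\to X'_S$ induces a map $\widetilde x:H(X)\to H(X')$, compatibly with sums, composition, and base change. It extends to $\widetilde S$ if and only if $\widetilde x$ carries $\Fil(X)$ into $\Fil(X')$. The extension is then unique and induces $\widetilde x$. In characteristic zero, $\widetilde x$ is given by parallel transport for the Gauss-Manin connection.

Write $[a]$ for the action of $a\in\co_\kk$, to distinguish it from the scalar $a$, and put $J=[\Pi]-\Pi$. This operator kills $\Lie(A_0)$ and $\mathcal F$. On $\cN$ it equals $[\delta]=-\delta$.

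The module $H(A_0)$ is locally free of rank one over $\co_\kk\otimes_\Z\co_\cM$. To see this, it suffices to check that $[\Pi]$ is not a scalar on any geometric fiber. Where $D$ is invertible its eigenvalues are distinct. In characteristic $p\mid D$, a scalar action would make $[\delta]$ divisible by $p$ on the Dieudonn\'e module, contradicting $[\delta]^2=-D$. It follows that $J$ maps $H(A_0)$ onto $\Fil(A_0)$, with kernel $([\Pi]-\overline\Pi)H(A_0)$. Composition with $J$ therefore identifies $\cT$ with the sheaf of $\co_\kk$-equivariant linear maps $H(A_0)\to\cN$.

Now suppose $\widetilde S$ is a scheme over $\cM$, and $\lambda\in\fd^{-1}\Hom_{\co_\kk}(A_{0,S},A_S)$. Its \emph{period} is the section $\per(\lambda)$ of $\cT$ over $\widetilde S$ defined by
\begin{equation}\label{period}
\per(\lambda)(Jh)=\text{the image of }\widetilde{\delta\lambda}(h)\text{ in }\cN,\qquad h\in H(A_0).
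\end{equation}
It is additive, and $\per(a\lambda)=\overline a\per(\lambda)$ for $a\in\co_\kk$. Condition (\ref{lie condition}) says that $\per(\lambda)$ vanishes on $S$. If $\lambda$ is itself a homomorphism, or the characteristic is zero, then $\per(\lambda)$ is the map $\Fil(A_0)\to\cN$ induced by $\widetilde\lambda$, because $J=[\delta]$ on $\cN$. In particular every homomorphism satisfies (\ref{lie condition}).

\subsection{The lifting criterion}

Fix a point $y$ of $\cY$ above some $p\le\infty$. Let $U=\Spec(R)$ and $Y$ be the spectra of the \'etale local rings of $\cM$ and $\cY$ at $y$.

\begin{lemma}\label{lem:divisible}
Over $U$, the endomorphism $J$ of $\Lie(A)$ is divisible by the scalar $\delta$.
\end{lemma}

\begin{proof}
We may assume $p\mid D$. The ring $R$ is regular of dimension $n$, and $\delta$ restricts to a uniformizer on $Y$. So $\delta$ is not in the square of the maximal ideal of $R$, and $\widehat R/\delta$ is regular of dimension $n-1$.

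At $y$, the ring $\co_\kk$ acts on $\Lie(A)$ by scalars through $\co_\kk/\fp$, on which conjugation is trivial. Every hyperplane is therefore an admissible choice of $\mathcal F$. Moving the hyperplane while keeping $(A_0,A)$ fixed gives a morphism $\mathbb P^{n-1}\to\cM$ through $y$. It is injective on tangent spaces, as abelian varieties have no infinitesimal automorphisms. Hence $\widehat R/\delta$ surjects onto the completed local ring of $\mathbb P^{n-1}$. Both rings are domains of dimension $n-1$, so they are isomorphic. Since $J$ kills $\Lie(A)$ over $\mathbb P^{n-1}$, it vanishes modulo $\delta$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $S\subset\widetilde S$ be a square zero thickening of $U$-schemes. A point $\lambda$ of $\cZ(m,\fr)$ over $S$ extends to $\widetilde S$ if and only if $\per(\lambda)=0$.
\end{proposition}

\begin{proof}
Necessity is (\ref{lie condition}) for the extension. For sufficiency, note that $-J/\delta$ kills $\mathcal F$ over $U$, by flatness. It defines a map $\iota:\cN\to\Lie(A)$ such that $Jt=\iota([\delta]t\bmod\mathcal F)$ for $t\in\Lie(A)$, and this identity persists over $\widetilde S$. If $\per(\lambda)=0$, then for all $a\in\fr$ and $h\in H(A_0)$ we have, in $\Lie(A)$,
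\[
\widetilde{a\lambda}(Jh)=J\,\widetilde{a\lambda}(h)=\iota\big([\delta]\widetilde{a\lambda}(h)\big)=\iota\big([a]\widetilde{\delta\lambda}(h)\big)=0 .
\]
Thus every $a\lambda$ extends, and $\lambda$ extends to an element of $\fr^{-1}\Hom_{\co_\kk}(A_0,A)$ of norm $m$. The extension satisfies (\ref{lie condition}) because its period is zero.
\end{proof}

\subsection{Local equations and lengths}

The pullback of $\cZ(m,\fr)$ to $U$ is a disjoint union of divisors $Z_\lambda\subset U$, one for each of its points $\lambda$ over $y$. Let $I_\lambda$ be the ideal of $Z_\lambda$. Applying (\ref{period}) to the first order neighborhood of $Z_\lambda$ in $U$ gives an element $\per(\lambda)\in\cT/I_\lambda^2\cT$.

\begin{corollary}\label{cor:equation}
Any lift $\bm s_\lambda\in\Gamma(U,\cT)$ of $\per(\lambda)$ has divisor $Z_\lambda$. The ratio of two lifts lies in $1+I_\lambda$.
\end{corollary}

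\begin{proof}
Trivialize $\cT$. Then $\bm s_\lambda\in I_\lambda$ by (\ref{lie condition}). By Proposition \ref{prop:lift}, $\lambda$ extends to the subscheme defined by $(\bm s_\lambda)+I_\lambda^2$, so this ideal equals $I_\lambda$. Nakayama's lemma gives $I_\lambda=(\bm s_\lambda)$, and both claims follow.
\end{proof}

Now let $p$ be finite. At $y$, a vector of $\fr^{-1}\Hom_{\co_\kk}(A_0,A)$ of norm $m$ has the form $\lambda=x+\nu$, with $x\in\fr^{-1}L_y$ and $\nu\in\fr^{-1}\Lambda$. Put $Z_\lambda=\emptyset$ if it fails (\ref{lie condition}).

\begin{proposition}\label{prop:length}
If $x=0$, then $Z_\lambda$ contains $Y$. Otherwise
\[
\operatorname{length}(Z_\lambda\cap Y)\cdot\log\norm(\fp)=\ord_p(pQ(x))\cdot\log p .
\]
\end{proposition}

\begin{proof}
Over $Y$ we have $\cN=\Lie(A_1)$, so periods do not see $\nu$. Apply Proposition \ref{prop:lift} to the successive infinitesimal neighborhoods of $y$ in $Y$. If $x=0$, then $\lambda$ extends to all of them, which proves the first claim. In general we find that the length, call it $\len(x)$, is independent of $\nu$ and $\fr$. It is also unchanged when $x$ is multiplied by an integer prime to $p$.

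Suppose $x\ne0$, so that $p$ is nonsplit. Let $V$ be the completed local ring of $Y$, with uniformizer $\varpi=p$ if $p$ is inert and $\varpi=\delta$ if $p$ is ramified. We may assume that $\nu=0$, $\fr=\fd$, and $x=\varpi^kx_0$ with $x_0\in L_y\smallsetminus\fp L_y$ and $k\ge-1$. By Lemma \ref{lem:lattice}, the claim is that $\len(x)=k+1$.

\emph{Lower bound.} We have $\len(x_0)\ge1$, since $x_0$ is a homomorphism. If $\len(x')\ge j\ge1$, then the period of $x'$ over $V/\varpi^{j+1}$ is divisible by $\varpi^j$. The period of $\varpi x'$ is therefore zero, and $\len(\varpi x')\ge j+1$. Hence $\len(x)\ge k+1$.

\emph{Upper bound.} Since $p$ is unramified or odd, the ideal $\varpi V$ has divided powers. By crystalline functoriality \cite[\S7]{BeOg}, any homomorphism $A_0\to A_1$ at $y$ induces a $V$-linear map $H(A_0)\to H(A_1)$. If the homomorphism extends to $V/\varpi^j$, this map reduces modulo $\varpi^j$ to the one induced by the extension. So (\ref{period}) defines a conjugate-linear map $\per_p:L_y'\to\cT\otimes V$, and (\ref{lie condition}) gives $\len(x)\le\ord_\varpi\per_p(x)$.

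The image of $H(A_0)$ under $\delta x_0$ contains $[\varpi]H(A_1)$. Indeed, by Lemma \ref{lem:lattice}, the degree of $\delta x_0$ is exactly divisible by $p$ in the inert case, and the degree of $x_0$ is prime to $p$ in the ramified case. Thus $\ord_\varpi\per_p(x_0)\le1$, and $\len(x)\le k+1$.
\end{proof}

\subsection{The Chowla-Selberg formula}

For $j=0,1$, let $\widehat\Omega_j$ be the bundle of invariant differentials of $A_j$ over $\cY$, with metric $\|\eta\|^2=|\int\eta\wedge\overline\eta|$. Its degree in the sense of (\ref{degree}) is $2h_{\mathrm{Falt}}\deg_\C\cY$, where $h_{\mathrm{Falt}}$ is the Faltings height of an elliptic curve with CM by $\co_\kk$. The Chowla-Selberg formula, see \cite{Co}, states that
\[
-2h_{\mathrm{Falt}}=\log(2\pi)+\tfrac12\log D+L'(0,\chi)/L(0,\chi).
\]
Equivalently, $-4h_{\mathrm{Falt}}=\kappa(0)+\log(16\pi^3e^\gamma)$.

\begin{proposition}\label{prop:taut}
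We have $[\widehat\cT:\cY]=\kappa(0)\deg_\C\cY$.
\end{proposition}

\begin{proof}
Serre duality identifies $\Fil(A_0)=H^1(A_0,\co)^\vee$ with $\Omega_0$, and hence $\cT|_\cY$ with $(\Omega_0\otimes\Omega_1)^{-1}$. At a complex point $y$, view a nonzero $x\in L_y$ as an antiholomorphic isogeny $A_0\to A_1$. Then $\per_\infty(x)$ is the functional
\[
\eta_0\otimes\eta_1\mapsto\pm\frac1{2\pi i}\int_{A_0(\C)}\eta_0\wedge x^*\eta_1 .
\]
If $\|\eta_0\|=\|\eta_1\|=1$, then $x^*\eta_1=c\,\overline\eta_0$ with $|c|^2=|Q(x)|$. So this functional has squared norm $|Q(x)|/4\pi^2$. The squared norm (\ref{metric}) is $16\pi^3e^\gamma$ times as large, and therefore
\[
[\widehat\cT:\cY]=\big(-4h_{\mathrm{Falt}}-\log(16\pi^3e^\gamma)\big)\deg_\C\cY .\qedhere
\]
\end{proof}

\section{The intersection formula}

It remains to add up the local contributions.

\subsection{A canonical section}

Fix $m>0$ and $\fr\mid\fd$, and let $\Lambda(m,\fr)$ be the set of $\nu\in\fr^{-1}\Lambda$ of norm $m$. At a point $y$ of $\cY$ above any place, consider the section $\bm1\otimes\bigotimes_{\nu\in\Lambda(m,\fr)}\bm s_\nu^{-1}$ over $U$ of the line bundle
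\begin{equation}\label{twist}
\co(\cZ(m,\fr))\otimes\cT^{-|\Lambda(m,\fr)|}.
\end{equation}
By Corollary \ref{cor:equation}, its divisor is the sum of the $Z_{x+\nu}$ with $x\ne0$. There are no such terms in characteristic zero, where $\Hom_{\co_\kk}(A_0,A_1)=0$. As $Y\subset Z_\nu$, the same corollary shows that the restriction of this section to $Y$ is independent of the lifts $\bm s_\nu$. The lifts spread out to an \'etale neighborhood of $y$, so these restrictions glue to a generically nonzero section $\bm\sigma_{m,\fr}$ of (\ref{twist}) over $\cY$.

If $y\in\cY(\Fp)$, Proposition \ref{prop:length} gives
\begin{equation}\label{finite part}
\ord_y(\bm\sigma_{m,\fr})\log\norm(\fp)=\sum_{\substack{0\ne x\in\fr^{-1}L_y,\ \nu\in\fr^{-1}\Lambda\\ Q(x)+Q(\nu)=m}}\ord_p(pQ(x))\log p .
\end{equation}
If $y\in\cY(\C)$, both $\per(\nu)$ and $\per_\infty(\nu)$ are defined by parallel transport, so we may take $\bm s_\nu=\per_\infty(\nu)$ in the analytic local ring. Metrize (\ref{twist}) using any Green function $\Phi_{m,\fr}$ for $\cZ(m,\fr)$. Then
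\begin{equation}\label{infinite part}
-\log\|\bm\sigma_{m,\fr}\|_y^2=\lim_{z\to y}\Big(\Phi_{m,\fr}(z)+\sum_{\nu\in\Lambda(m,\fr)}\log\|\per_\infty(\nu)\|_z^2\Big).
\end{equation}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{alpha}) we have $b(0)=c^+(0,0)+\sum\alpha_{m,\fr}|\Lambda(m,\fr)|$. So $\widehat\Theta_\LL(f)-b(0)\widehat\cT$ is the sum of the metrized bundles (\ref{twist}), with coefficients $\alpha_{m,\fr}$, and of the zero divisor with the smooth Green function $\Phi(\cdot,f)-\sum\alpha_{m,\fr}\Phi_{m,\fr}$. We compute its degree from (\ref{degree}).

By (\ref{infinite part}), a complex point $y$ contributes $\Phi^\circ(y)$, with weight $|\Aut(y)|^{-1}$. Points above split primes contribute nothing, as $L_y=0$ there.

Let $y$ lie above a finite nonsplit $p$. A vector $x$ contributes to (\ref{finite part}) only if $x\in L_y\otimes\Z_p$. The isometries of Lemma \ref{lem:lattice} then assign to it a class $\mu\in\LL_{0,f}'/\LL_{0,f}$ with trivial $p$-component and $Q(\mu)\equiv Q(x)$. For $m=Q(x)+Q(\nu)$, the pair $(x,\nu)$ occurs in (\ref{finite part}) exactly when $\varphi_{m,\fr}(\mu+\nu)=1$. By (\ref{alpha}) and the definition of $b$, the point $y$ contributes
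\[
\sum_{0\ne x\in L_y'}b(Q(x))\ord_p(pQ(x))\log p,
\]
again with weight $|\Aut(y)|^{-1}$. Applying $\Av_p$ and summing over $p$ gives $\sum_{m>0}b(m)\kappa(m)$.

Every fiber of $\cY$ has mass $\deg_\C\cY$, and Proposition \ref{prop:taut} accounts for $b(0)\widehat\cT$. Altogether,
\[
\frac{[\widehat\Theta_\LL(f):\cY]}{\deg_\C\cY}=\Av_\infty\Phi^\circ+\sum_{m\ge0}b(m)\kappa(m).
\]
By Proposition \ref{prop:cm value}, the right hand side is $-L'(\xi(f),\theta_\Lambda,0)$.
\end{proof}

\begin{thebibliography}{BHKRY}

\bibitem[AGHM]{AGHM} \emph{F. Andreatta, E. Z. Goren, B. Howard, and K. Madapusi Pera}, Height pairings on orthogonal Shimura varieties. Compos. Math. \textbf{153} (2017), 474--534.

\bibitem[BeOg]{BeOg} \emph{P. Berthelot and A. Ogus}, Notes on Crystalline Cohomology. Princeton University Press (1978).

\bibitem[Bo]{Bo} \emph{R. E. Borcherds}, Automorphic forms with singularities on Grassmannians. Invent. Math. \textbf{132} (1998), 491--562.

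\bibitem[BHKRY]{BHKRY} \emph{J. H. Bruinier, B. Howard, S. Kudla, M. Rapoport, and T. Yang}, Modularity of generating series of divisors on unitary Shimura varieties II: arithmetic applications. Ast\'erisque \textbf{421} (2020), 127--186.

\bibitem[BHY]{BHY} \emph{J. H. Bruinier, B. Howard, and T. Yang}, Heights of Kudla-Rapoport divisors and derivatives of $L$-functions. Invent. Math. \textbf{201} (2015), 1--95.

\bibitem[BY]{BY} \emph{J. H. Bruinier and T. Yang}, Faltings heights of CM cycles and derivatives of $L$-functions. Invent. Math. \textbf{177} (2009), 631--681.

\bibitem[Co]{Co} \emph{P. Colmez}, P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe. Ann. of Math. \textbf{138} (1993), 625--683.

\bibitem[ES]{ES} \emph{S. Ehlen and S. Sankaran}, On two arithmetic theta lifts. Compos. Math. \textbf{154} (2018), 2090--2149.

\bibitem[GL]{GL} \emph{E. Z. Goren and K. E. Lauter}, A Gross-Zagier formula for quaternion algebras over totally real fields. Algebra Number Theory \textbf{7} (2013), 1405--1450.

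\bibitem[Gr]{Gr} \emph{B. Gross}, On canonical and quasi-canonical liftings. Invent. Math. \textbf{84} (1986), 321--326.

\bibitem[GZ]{GZ} \emph{B. Gross and D. Zagier}, Heegner points and derivatives of $L$-series. Invent. Math. \textbf{84} (1986), 225--320.

\bibitem[Guo]{Guo} \emph{Z. Guo}, Heights of small CM cycles on unitary Shimura varieties. Preprint (2026), arXiv:2610.25538.

\bibitem[Ho1]{Ho1} \emph{B. Howard}, Complex multiplication cycles and Kudla-Rapoport divisors II. Amer. J. Math. \textbf{137} (2015), 639--698.

\bibitem[Ho2]{Ho2} \emph{B. Howard}, Linear invariance of intersections on unitary Rapoport-Zink spaces. Forum Math. \textbf{31} (2019), 1265--1281.

\bibitem[Kr]{Kr} \emph{N. Kr\"amer}, Local models for ramified unitary groups. Abh. Math. Sem. Univ. Hamburg \textbf{73} (2003), 67--80.

\bibitem[Ku]{Ku} \emph{S. Kudla}, Integrals of Borcherds forms. Compositio Math. \textbf{137} (2003), 293--349.

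\bibitem[KRY]{KRY} \emph{S. Kudla, M. Rapoport, and T. Yang}, On the derivative of an Eisenstein series of weight one. Internat. Math. Res. Notices (1999), no. 7, 347--385.

\bibitem[Lan]{Lan} \emph{K.-W. Lan}, Arithmetic Compactifications of PEL-Type Shimura Varieties. London Math. Soc. Monographs \textbf{36}, Princeton University Press (2013).

\bibitem[Me]{Me} \emph{W. Messing}, The Crystals Associated to Barsotti-Tate Groups. Lecture Notes in Math. \textbf{264}, Springer (1972).

\bibitem[Pa]{Pa} \emph{G. Pappas}, On the arithmetic moduli schemes of PEL Shimura varieties. J. Algebraic Geom. \textbf{9} (2000), 577--605.

\bibitem[Sa]{Sa} \emph{S. Sankaran}, Zero-dimensional Shimura varieties and central derivatives of Eisenstein series. arXiv:2210.16218 (2022).

\bibitem[Scho]{Scho} \emph{J. Schofer}, Borcherds forms and generalizations of singular moduli. J. Reine Angew. Math. \textbf{629} (2009), 1--36.

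\bibitem[YZZ]{YZZ} \emph{X. Yuan, S.-W. Zhang, and W. Zhang}, The Gross-Zagier Formula on Shimura Curves. Ann. of Math. Studies \textbf{184}, Princeton University Press (2013).

\end{thebibliography}
\end{document}
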